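\documentclass[twocolumn, prl, floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Anomalous Transport in a Self-repairing Random Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Self-repairing bond percolation deletes the bonds of a lattice in
random order, sparing those whose loss would disconnect it. Below a
critical concentration $p_c$ the network has no backbone. We prove
that, in every dimension $d\geq3$ and for all $p<p_c$, its
conductivity at scale $R$ is at most $R^{-a+o(1)}$, where
$a=(d-2)/(3d+2)$, and that diffusion on it is slower than normal by
a power of time. Power-law bounds also hold at $p_c$. For $d\geq2$
we prove that chemical distances and resistances in this phase stay
within a bounded factor of distances in the minimal spanning forest.
This establishes and sharpens the equality of graph dimensions
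proposed by Ioselevich and Lyubshin.
\end{abstract}
\maketitle

A lattice whose bonds are deleted independently breaks into finite
pieces at the percolation threshold (see, e.g., \cite{grimmett}).
Many degrading materials, such as porous solids and cross-linked
polymers, do not shed pieces. To describe them, Ioselevich and
Lyubshin \cite{IL} introduced self-repairing bond percolation
(SRBP), in which a deletion is undone whenever it disconnects the
network. They located a concentration $p_c$ of surviving bonds below
which the backbone is absent and the bulk conductivity is zero. They
also proposed that, in this tree-like phase, shortest paths have the
same dimension $d_{\rm min}$ as paths in the minimal spanning tree
(MST). The proposal rested on a scaling argument and planar
simulations. Site versions of the model were later studied
numerically \cite{IL2}.

The absence of a backbone does not tell us how well a finite sample
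conducts, or how fast a particle spreads. In the plane there are
strong crossing estimates for the MST \cite{ABNW,GPS}. For $d\geq7$
the minimal spanning forest was recently shown to consist of
infinitely many six-dimensional trees \cite{highd}. For
$3\leq d\leq6$ we know only of qualitative results: every tree has
one end, by \cite{LPS} and the absence of percolation at criticality
\cite{theta}. Feng \cite{feng} has just proved a power-law bound for
critical percolation clusters in all dimensions. That bound does not
by itself control the SRBP network, which covers every site and uses
bonds above the threshold. In the present paper we obtain power laws
for the whole network.

We use the following form of the model. Give the bonds of
$\mathbb Z^d$ independent labels $U(e)$, uniform on $[0,1]$, and
test them in decreasing order. As in \cite{IL}, untested bonds are
called black and restored bonds grey. A grey bond is a bridge, so it
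cannot be part of a detour around another bond. Hence a tested bond
survives exactly when it belongs to the minimal spanning forest $F$,
the set of bonds whose ends are not joined by a path of smaller
labels. When all labels above $b$ have been tested, the network is
\begin{equation}
 Q_b=\{e:U(e)\leq b\}\cup F .
\end{equation}
On the infinite lattice we take this as the definition; it is the
limit of the networks in growing boxes. Grey bonds are still
bridges, since the largest label on a cycle does not belong to $F$.
The concentration $p$ increases strictly with $b$, and $p_c$
corresponds to the percolation threshold $b=p_{\rm perc}$.

The bonds with $U(e)\leq u$ form ordinary percolation at level $u$,
with law $\mathbb P_u$ and mean $\mathbb E_u$. Let $K(x)$ be the
cluster of $x$, let $K=K(0)$, and let $\chi(u)=\mathbb E_u|K|$. For a
site $x$ we write $|x|$ for the maximum norm, and we put
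$\Lambda_r=\{x:|x|\leq r\}$ and $\partial\Lambda_r=\{x:|x|=r\}$. The
probability that $K$ reaches distance $r$ is $\pi_u(r)$. Positive
constants $c$ and $C$ depend only on $d$.

Our first result concerns the metric. Let $\ell_b(x,y)$ and
$\rho_b(x,y)$ be the chemical distance and the effective resistance
in $Q_b$, so that $\ell_0$ is the distance in $F$. Let $g(x,y)$ count
the grey bonds on the path of $F$ from $x$ to $y$. {\em Let $d\geq2$,
$b<p_{\rm perc}$ and $\chi=\chi(b)$. For every $x$ and $t\geq0$, with
probability at least $1-e^{-t}$, all sites $y$ connected to $x$ in
$Q_b$ satisfy}
\begin{equation}
 g\leq\rho_b\leq\ell_b\leq\ell_0
 \leq3\chi^2\left[(g+1)\ln(8d\chi)+t\right].
 \label{metric}
\end{equation}
In particular, almost surely
\begin{equation}
 \limsup_{y\to\infty}\frac{\ell_0(x,y)}{\ell_b(x,y)}
 \leq3\chi^2\ln(8d\chi).
 \label{ratio}
\end{equation}
Thus the upper and lower growth exponents of $\ell_b$ equal those of
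the forest throughout the tree-like phase, and not even a
logarithmic factor separates the two distances.

Our main result concerns transport. For an integer $R\geq2$, let
$\mathcal C_R$ be the conductance of $Q_b$ between $\Lambda_R$ and
$\partial\Lambda_{2R}$, with unit conductance on each bond. The
conductivity at scale $R$ is
$\sigma_R(b)=R^{2-d}\,\mathbb E\,\mathcal C_R$. It stays bounded away
from zero for $b>p_{\rm perc}$ \cite{chayes}. {\em Let $d\geq3$ and}
\begin{equation}
 a=\frac{d-2}{3d+2}.
\end{equation}
{\em There is $\delta=\delta(d)>0$ such that}
\begin{align}
 \sigma_R(b)&\leq C\chi(b)\,R^{-a}\ln^7R
   &&\mbox{for } b<p_{\rm perc},\label{main}\\
 \sigma_R(b)&\leq CR^{-\delta}
   &&\mbox{for } b\leq p_{\rm perc}.\label{critical}
\end{align}
{\em If $X_t$ starts at $0$ and jumps at unit rate along each bond of
$Q_b$, then, averaging over the walk and the network,}
\begin{equation}
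 \mathbb E|X_t|^2\leq C'\,t^{2/(2+a')},\qquad t\geq1 .
 \label{walk}
\end{equation}
{\em Here $a'$ is any number in $(0,a)$ if $b<p_{\rm perc}$, and
$a'=\delta$ if $b=p_{\rm perc}$; the constant $C'$ depends on $d$,
$b$ and $a'$.} Some self-avoiding path always crosses the annulus, so
$\sigma_R\geq cR^{2-2d}$. The decay is therefore confined between two
powers.

We need two classical facts about $u<p_{\rm perc}$, where
$\chi=\chi(u)$ increases continuously from $1$ to $\infty$
\cite{grimmett}. The tree-graph inequalities \cite{AN} give
\begin{equation}
 \mathbb E_u|K|^2\leq\chi^3,\qquad
 \mathbb E_u\big[|K|e^{\lambda|K|}\big]
 \leq\frac{\chi}{\sqrt{1-2\lambda\chi^2}}
 \label{treegraph}
\end{equation}
for $0\leq\lambda<1/(2\chi^2)$. Hammersley's argument
\cite{hammersley} gives
\begin{equation}
 \pi_u(r)\leq2^{1-r/(3\chi)} .
 \label{decay}
\end{equation}
Indeed, $\mathbb E_u|K\cap\partial\Lambda_n|\leq1/2$ for some
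$1\leq n\leq\lceil2\chi\rceil$, and the BK inequality then yields
$\pi_u(r+n)\leq\pi_u(r)/2$.

To prove (\ref{metric}), note that every finite black cluster is
spanned by a subtree of $F$. So $Q_b$ and $F$ have the same
components. Each of the $g$ grey bonds on the forest path separates
$x$ from $y$, which gives $g\leq\rho_b$. The next two inequalities
are immediate. The forest path visits distinct black clusters
$K_0\ni x,K_1,\dots,K_g$, each adjacent to the next, and
$\ell_0\leq\sum_i|K_i|$.

We bound all such chains at once, in the spirit of \cite{FN}. Put
$\lambda=3/(8\chi^2)$. Let $f_n$ be the mean of the sum of
$\exp(\lambda\sum_i|K_i|)$ over chains of $n+1$ clusters, maximized
over the starting site and over all subgraphs of $\mathbb Z^d$. Given
$K_0$, the next cluster contains one of at most $2d|K_0|$
neighboring sites, and the graph with $K_0$ removed carries
unconditioned percolation. By (\ref{treegraph}), $f_0\leq2\chi$ and
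$f_n\leq4d\chi f_{n-1}$, so $f_n\leq(4d\chi)^{n+1}$. By Markov's
inequality, a chain with
\[
 \lambda\sum_{i=0}^n|K_i|\geq(n+1)\ln(8d\chi)+t
\]
exists with probability at most $2^{-n-1}e^{-t}$. Summing over
$n\geq0$ proves (\ref{metric}).

The proof of (\ref{main}) is longer. We first show that, at every
level, a cluster of large diameter has a volume much larger than its
diameter. We then transfer this property to the forest, where it
leaves room for only a few long branches. Finally we show that so few
branches cannot carry much current.

We begin with a geometric inequality. Let $H$ be the group of signed
permutations of the coordinates. Let $\gamma$ be a lattice path from
$0$ to a site $y$ with $|y|=r\geq1$, viewed as a set of sites. Then
every finite nonempty $B\subset\mathbb Z^d$ satisfies
\begin{equation}
 \sum_{\phi\in H}|B+\phi\gamma|\geq\frac rd\,|B|^{1-1/d},
 \label{sumset}
\end{equation}
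where $+$ denotes the set of all pairwise sums.

To see this, observe that each coordinate vector of length $2r$ is a
difference of two vectors of the form $\phi y$. Expanding the
determinant of these $d$ coordinate vectors into $2^d$ terms, we find
$\phi_1,\dots,\phi_d$ with $|\det(\phi_1y,\dots,\phi_dy)|\geq r^d$.
Parametrize $\gamma$ as a polygonal curve on $[0,1]$, and extend it
by $\gamma(t+1)=\gamma(t)+y$. The map
\[
 \Phi(t_1,\dots,t_d)=\sum_i\phi_i\gamma(t_i)
\]
differs from an invertible linear map by a bounded continuous
function. By Brouwer's theorem it is onto $\mathbb R^d$. Hence the
translates of $\Phi([0,1]^d)$ by the lattice spanned by the $\phi_iy$
cover space, and this set has volume at least $r^d$. Each of its
points is within distance $d/2$ of
$\phi_1\gamma+\dots+\phi_d\gamma$, which therefore has at least
$(r/d)^d$ sites. Pl\"unnecke's inequality \cite{plunnecke} states
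that $|B+S|\leq\kappa|B|$ implies
$|S+\dots+S|\leq\kappa^d|B|$, with $d$ summands. Taking
$S=\bigcup_\phi\phi\gamma$ gives (\ref{sumset}).

Next, let $K(\gamma)$ be the union of the clusters of the sites of
this fixed path. We claim that for $u<p_{\rm perc}$ and
$\chi=\chi(u)$,
\begin{equation}
 \mathbb E_u\,e^{-|K(\gamma)|/\chi^2}
 \leq\exp\big(-c\,r\chi^{-1-2/d}\big).
 \label{fixed}
\end{equation}
Put $Z(t)=\mathbb E_ue^{-t|K(\gamma)|}$, so that
\[
 -Z'(t)=\sum_z\mathbb E_u\big[e^{-t|K(\gamma)|};\,
 K(z)\cap\gamma\neq\emptyset\big].
\]
Condition on $K(z)=B$, where $B$ meets $\gamma$. The rest of
$K(\gamma)$ is grown from $\gamma\setminus B$ in the lattice with $B$
removed, so it is stochastically smaller than an unconditioned copy
of $K(\gamma)$. The conditional mean of $e^{-t|K(\gamma)|}$ is thus at
least $e^{-t|B|}Z(t)$. The translate $z+K$ meets $\gamma$ exactly
when $z\in\gamma-K$, and the law of $K$ is invariant under $H$.
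Therefore (\ref{sumset}) gives
\begin{align*}
 -Z'(t)/Z(t)&\geq\mathbb E_u\big[e^{-t|K|}\,|\gamma-K|\big]\\
 &\geq c\,r\,\mathbb E_u\big[e^{-t|K|}\,|K|^{1-1/d}\big].
\end{align*}
By (\ref{treegraph}), clusters with $|K|\leq2\chi^2$ contribute at
least $\chi/2$ to $\mathbb E_u|K|$. For $t\leq\chi^{-2}$ the last
mean is therefore at least $c\chi^{1-2/d}$. Integrating over
$0\leq t\leq\chi^{-2}$ proves (\ref{fixed}).

We pass from fixed paths to clusters by an inequality of Feng
(Theorem~2 of \cite{feng}; a related bound of Demin is described
there). Take independent bond percolation with arbitrary bond
probabilities on a finite graph, a vertex $o$, and vertex sets
$A\not\ni o$ and $Y$ with $\mathbb P(o\leftrightarrow A)>0$. Then
\begin{equation}
 \mathbb P(o\nleftrightarrow Y\mid o\leftrightarrow A)
 \leq\max_\gamma\mathbb P(\gamma\nleftrightarrow Y)^{1/3}.
 \label{feng}
\end{equation}
The maximum is over fixed self-avoiding paths from $o$, stopped on
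reaching $A$; they need not be open. We deduce that, with
$s=\frac12+\frac1d$, {\em for all} $u\in[0,1]$, $v\geq1$ and
$r\geq1$,
\begin{equation}
 \mathbb P_u\big(|K|\leq v,\ 0\leftrightarrow\partial\Lambda_r\big)
 \leq3\exp(-c\,r\,v^{-s}).
 \label{fat}
\end{equation}

Choose $u_*$ with $\chi(u_*)^2=v$. For $u\leq u_*$, the bound follows
from (\ref{decay}), because $\chi(u)\leq v^{1/2}\leq v^s$. For
$u>u_*$, take a large box and join each of its sites to an extra
ghost vertex with probability $1-e^{-1/v}$, as in \cite{AB}. Apply
(\ref{feng}) with $o=0$, $A=\partial\Lambda_r$ and $Y$ the ghost.
Paths through the ghost contribute zero to the maximum, and only
finitely many other paths occur. Letting the box grow, we obtain
\[
 \mathbb E_u\big[e^{-|K|/v};\,0\leftrightarrow\partial\Lambda_r\big]
 \leq\max_\gamma\big(\mathbb E_ue^{-|K(\gamma)|/v}\big)^{1/3}.
\]
The right side can only increase if $u$ is lowered to $u_*$, where
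(\ref{fixed}) applies. The left side is at least $e^{-1}$ times the
probability in (\ref{fat}). This proves (\ref{fat}).

A path of the forest passes through clusters of many different
levels, and it might consist of a great number of small ones. The
following estimate excludes this. Put $u_0=1/(4d)$ and fix two sites.
Let $\mathcal D$ be the event that $F$ joins them by a path of at
most $n$ bonds, among which are $k$ bonds with labels at least $u_0$
that decrease along the path. Then
\begin{equation}
 \mathbb P(\mathcal D)\leq\binom nk\frac{u_0^{-k}}{k!}
 \leq\Big(\frac{e^2n}{u_0k^2}\Big)^k .
 \label{records}
\end{equation}

First note that a path $\gamma\subset F$ stays in $F$ if some of its
labels are lowered. Indeed, the originally largest label on any cycle
belongs to a bond outside $\gamma$, and it remains the largest. Now
fix $\gamma$ and a set $J$ of $k$ of its bonds, and condition on the
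labels outside $J$. The labels in $J$ are decreasing with probability
$1/k!$. If $\gamma\subset F$ for some choice of distinct labels in
$[u_0,1]^J$, then $\gamma\subset F$ for almost every choice in
$[0,u_0]^J$, and this cube has probability $u_0^k$. Hence the pair
$(\gamma,J)$ witnesses $\mathcal D$ with probability at most
$u_0^{-k}\,\mathbb P(\gamma\subset F)/k!$. The events
$\gamma\subset F$ are disjoint for different paths with the same
ends. Summing over $J$ and $\gamma$ gives (\ref{records}).

We combine these bounds by means of invasion percolation
\cite{invasion}. Starting from $x$, repeatedly add the bond of least
label that leads from the invaded set to a new site. Each added bond
has the least label in a cut, so it belongs to $F$. Let $I_V(x)$ be
the set of the first $V$ invaded sites. We claim that for every
$q>0$, as $V\to\infty$,
\begin{equation}
 \mathbb P\Big(\max_{y\in I_V(0)}|y|>V^{1/(1+a)}\ln^3V\Big)
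 =O(V^{-q}).
 \label{reach}
\end{equation}
Note that $1/(1+a)=(1+s)/2$. Each of the following three statements
fails with probability $O(V^{-q})$.

(i) At every level, a cluster of $n\leq V$ sites that contains a site
$x\in\Lambda_V$ lies within distance $n^s\ln^2V$ of $x$.

(ii) No forest path from $0$ with at most $V$ bonds contains
$k=\lceil e\sqrt{2V/u_0}\,\rceil$ decreasing labels that are at least
$u_0$.

(iii) No self-avoiding path from a site of $\Lambda_V$ has more than
$\ln^2V$ bonds and all labels below $u_0$.

For (ii), sum (\ref{records}) over the endpoint. For (iii), count
paths and use $2du_0=1/2$. For (i), let
$M=\lceil V^{q+2d}\rceil$ and sum (\ref{fat}) over $x$, $n$ and the
levels $0,1/M,\dots,1$; each term is at most $3\exp(-c\ln^2V)$. The
clusters in question are determined by the labels in $\Lambda_{2V}$.
Two of those labels are within $1/M$ of each other with probability
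$O(V^{2d}/M)$. If no two are, each configuration in $\Lambda_{2V}$
that occurs at some level occurs at one of the listed levels.

Assume (i)--(iii), and follow the invaded path from $0$ to a site
$y\in I_V(0)$. Let $e_1$ be its bond of largest label, $e_2$ the bond
of largest label after $e_1$, and so on, for as long as these labels
are at least $u_0$. By (ii) we obtain $j<k$ bonds. They cut the path
into pieces $\gamma_1,\dots,\gamma_{j+1}$, with $\gamma_i$ just
before $e_i$. The last piece is short by (iii). For $i\leq j$, let
$K_i$ be the cluster containing $\gamma_i$ that is formed by the
labels below $U(e_i)$. The $K_i$ and $e_i$ play the roles of the
ponds and outlets of the invasion \cite{ponds}.

Just before $e_i$ is invaded, no bond of smaller label leaves the
invaded set. This set therefore contains $K_i$. It is also disjoint
from every later $K_{i'}$, which is joined to the new end of $e_i$ by
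labels below $U(e_i)$. So the $K_i$ are disjoint subsets of $I_V(0)$.
By (i) and concavity,
\begin{align*}
 |y|&\leq\ln^2V\sum_{i\leq j}|K_i|^s+j+\ln^2V\\
 &\leq k^{1-s}V^s\ln^2V+k+\ln^2V .
\end{align*}
This is at most $CV^{(1+s)/2}\ln^2V$, which proves (\ref{reach}).

We can now bound the conductance. Let $R$ be large, and put
\[
 D=\lfloor R/20\rfloor,\qquad V=\lfloor R^{1+a}/\ln^6R\rfloor .
\]
By (\ref{reach}), except on an event of probability at most $C/R$,
each $I_V(x)$ with $x\in\Lambda_{2R}$ lies within distance $D$ of
$x$. We work outside this exceptional event. Let $T$ be the MST of
the box $\Lambda_{3R}$, and let $Q'$ consist of $T$ and the black
bonds of the box. Every bond of $F$ in the box belongs to $T$, so
$Q'$ contains the part of $Q_b$ in the box. Its grey bonds, those of
$T$ with labels above $b$, are bridges of $Q'$. It suffices to bound
the conductance of $Q'$.

Choose a maximal set $W\subset\Lambda_{2R}$ such that the sets
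$I_V(z)$, $z\in W$, are disjoint. Then $|W|\leq CR^d/V$. For every
$x\in\Lambda_{2R}$, the set $I_V(x)$ meets $I_V(z)$ for some
$z=z(x)\in W$. The path of $T$ from $x$ to $z(x)$ therefore stays
within distance $3D$ of $x$.

Take the smallest subtree of $T$ containing $W$, and cut it at its
branch points and at the sites of $W$. All its leaves are in $W$, so
this gives at most $2|W|$ arcs. A site $x\in\Lambda_{2R}$ on an arc
is within $3D$ of an end of that arc, because the path from $x$ to
$z(x)$ must pass through an end.

Fix an integer $1\leq m\leq D$. For $j\geq0$ with $(j+1)m\leq R$, let
layer $j$ consist of the bonds $xy$ with
\[
 R+jm<\max(|x|,|y|)\leq R+(j+1)m .
\]
Each arc meets at most $2(6D/m+2)\leq16D/m$ layers. Whenever an arc
has grey bonds in a layer, mark one of them. Give weight $w=m$ to the
marked bonds. Give weight $w=1$ to the black bonds in $\Lambda_{2R}$
with an end whose black cluster reaches distance $m/2$ from that end.
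All other bonds get weight zero. Then
\begin{equation}
 \sum_ew(e)^2\leq32|W|Dm+N,
 \label{energy}
\end{equation}
where the number $N$ of weighted black bonds has mean at most
$CR^d\pi_b(m/2)$.

Every self-avoiding path $P$ of $Q'$ that runs inside $\Lambda_{2R}$
from $x\in\partial\Lambda_R$ to $y\in\partial\Lambda_{2R}$ has total
weight at least $R/2$. To check this, consider the layers with
$jm>3D$ and $(j+1)m<R-3D$. There are at least $R/(2m)$ of them, and
we show that each contributes at least $m$.

Suppose first that all bonds of $P$ in the layer are black. Then $P$
contains a black crossing of the layer. It has at least $m$ bonds,
each of weight one.

Suppose instead that $P$ has a grey bond in the layer. The paths of
$T$ from $x$ to $z(x)$ and from $y$ to $z(y)$ avoid the layer. Since
grey bonds are bridges, a grey bond of the layer lies on $P$ if and
only if it lies on the path of $T$ from $z(x)$ to $z(y)$. The latter
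path is a union of whole arcs. Along with the given grey bond, it
contains the marked bond of the same arc and layer. Hence $P$
contains that marked bond, whose weight is $m$.

Let $d_w(x)$ be the least weight of a path of $Q'$ from $\Lambda_R$
to $x$ inside $\Lambda_{2R}$. The potential $\max(0,1-2d_w/R)$ equals
one on $\Lambda_R$ and zero on $\partial\Lambda_{2R}$. It changes by
at most $2w(e)/R$ across a bond $e$. Dirichlet's principle gives
$\mathcal C_R\leq4R^{-2}\sum_ew(e)^2$. On the exceptional event we
use the bound $\mathcal C_R\leq CR^{d-2}$, which holds for the full
lattice. Averaging (\ref{energy}), we arrive at
\begin{equation}
 \sigma_R(b)\leq C\left[m\,R^{-a}\ln^6R+\pi_b(m/2)\right].
 \label{master}
\end{equation}

For $b<p_{\rm perc}$ take $m=\lceil10\chi(b)\ln R\rceil$. Then
(\ref{decay}) and (\ref{master}) give (\ref{main}). If this $m$
exceeds $D$, or if $R$ is bounded, (\ref{main}) already follows from
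$\sigma_R\leq C$. For $b\leq p_{\rm perc}$ we use Theorem~1 of
\cite{feng}, which states that
$\pi_{p_{\rm perc}}(r)\leq Cr^{-\alpha}$ for some
$\alpha=\alpha(d)>0$. Taking $m=\lceil R^{a/(1+\alpha)}\rceil$ gives
(\ref{critical}) with any fixed $0<\delta<a\alpha/(1+\alpha)$. We
have bounded $Q'$ itself, so both estimates also hold for the SRBP
process on any finite lattice containing $\Lambda_{3R}$.

It remains to prove (\ref{walk}). Slow diffusion is traditionally
derived from the scarcity of long conducting paths (see
\cite{subdiffusion}), and here the deduction is short. Let $f$ be the
minimizing potential for $\mathcal C_R$, equal to one on $\Lambda_R$
and to zero for $|x|\geq2R$. For a fixed network, the transition
operator $P_t$ is symmetric. Applying $1-e^{-t\lambda}\leq t\lambda$
to the spectrum of its generator gives
\[
 \sum_xE_x\big(f(X_t)-f(x)\big)^2=2\langle f,f-P_tf\rangle
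 \leq2t\,\mathcal C_R,
\]
where $E_x$ averages over the walk started at $x$. If
$x\in\Lambda_R$ and $|X_t-x|\geq3R$, the squared difference equals
one. Averaging over the network and using translation invariance, we
find
\[
 \mathbb P(|X_t|\geq3R)\leq2t\,R^{-2}\sigma_R(b).
\]
By (\ref{main}) or (\ref{critical}),
$\mathbb P(|X_t|\geq r)\leq C'tr^{-2-a'}$ for all $r,t\geq1$.
Integrating this tail above $r=t^{1/(2+a')}$ proves (\ref{walk}).

In conclusion, the vanishing of the conductivity in the SRBP model
obeys a power-law bound in every dimension $d\geq3$, both in the
tree-like phase and at the transition. In the tree-like phase the
walk dimension is at least $2+(d-2)/(3d+2)$, which is $2+1/11$ for
the cubic lattice. In that phase, for all $d\geq2$, chemical
distances and resistances agree with forest distances up to bounded
factors. We do not expect the exponent $a$ to be sharp. We have not
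proved that $d_{\rm min}$ exists, or that it exceeds one for
$d\geq3$; by (\ref{metric}), both questions now reduce to the minimal
spanning forest. The crossover law proposed in \cite{IL} for
$p\to p_c$ also remains open, and (\ref{ratio}) supplies only an
upper bound for the factor that it describes.

\end{document}
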